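\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\K}{{\mathcal K}}
\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\partial}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Mean convex flow by the maximum principle]{Mean convex mean curvature flow by the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
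The theory of noncollapsed mean convex flows due to Haslhofer and Kleiner rests on three results: (1) the curvature estimate, (2) the convexity estimate, and (3) the global convergence theorem. We give simpler proofs of all three, for the full class of $\al$-Andrews flows.

The main point is an interior estimate of Ecker-Huisken type which does not assume that the hypersurface is a graph. It follows from Brendle's inequality for the inscribed radius by one application of the maximum principle. It yields (1) with explicit constants, and it reduces (3) to a short computation.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Background and history}
The singularities of mean convex mean curvature flow were described by White \cite{Whi00,Whi03,Whi15} and by Huisken-Sinestrari \cite{HS99}. Starting from the noncollapsing theorem of Andrews \cite{And12}, Haslhofer and Kleiner \cite{HK} rebuilt this theory in a much shorter, local form.

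\noindent\emph{The Haslhofer-Kleiner argument.} Their curvature estimate is proved by contradiction. A sequence of counterexamples converges weakly to a halfspace, one-sided minimization bounds its area, and White's local regularity theorem \cite{Whi05} makes the convergence smooth. A separate point selection argument removes an admissibility hypothesis needed for the area bound. The later accounts \cite[Sec.~5]{BH16} and \cite{Has} also use area bounds and the monotonicity formula. The convexity estimate comes from the splitting theorem in the strong maximum principle for tensors. Global convergence is the longest part. Its seven steps analyze tangent cones at the first radius where the curvature blows up, and keep track of connected components.

\noindent\emph{Ball curvatures.} The reciprocal of the inscribed radius is a subsolution of the linearized flow \cite{And12,ALM13}, and Brendle \cite{Bre15} found an extra gradient term in this inequality. The work closest to ours is that of Brendle-Naff \cite{BN}, who use this term to absorb a cutoff function and so localize Andrews' theorem. Langford \cite{Lan15} used the same term in a blowup argument to obtain sharp ball estimates. His argument, like that of \cite{HK15}, takes the results of \cite{HK} as input.

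\noindent\emph{Related work.} For flows already known to be convex, curvature bounds follow from the interior estimate of Ecker-Huisken \cite{EH91} and its variants, see \cite{BLL,Zhu}. Local convexity estimates by Stampacchia iteration, under integral curvature bounds, are due to Langford \cite{Lan23} and Cheng \cite{Che26}. Positive combinations of $H$ with another solution of the linearized flow appear in the study of star-shaped hypersurfaces \cite{Smo98,Lin}.

\subsection{Overview}
We reprove the curvature estimate, the convexity estimate and the global convergence theorem \cite[Thms.~1.8, 1.10, 1.12]{HK} as they are stated there. No result of \cite{HK} is assumed.

The new ingredient is Theorem \ref{thm-interior}. It bounds the curvature wherever $\ip{\nu}{e}+\sigma H$ has a positive lower bound, for a fixed vector $e$ and a small constant $\sigma$. This hypothesis is automatic at points of high curvature. It therefore has to be checked only at points of low curvature, and there the Andrews condition supplies large balls.

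For smooth flows we need only the scalar maximum principle, the linear heat equation and the standard derivative estimates. Area bounds, the monotonicity formula, local regularity, point selection, the splitting theorem and tangent cones all drop out. To reach nonsmooth level set flows we quote the same background on elliptic regularization as \cite{HK}, see Theorem \ref{thm-ellreg}. The proof of that background result does use local regularity, but only in the region where the flow is classical.

\subsection{Notation and terminology}
We work in $\R^N$ with $N\geq2$ and put $n=N-1$. All constants may depend on $N$. Parabolic balls are $P(p,t,r)=B(p,r)\times(t-r^2,t]$. A family of closed sets $\{K_t\}$ is identified with its spacetime track $\K$. It is \emph{nested} if $K_{t'}\subseteq K_t$ for $t'\geq t$. Hausdorff convergence is always meant locally in spacetime.

A \emph{smooth flow} in an open set $U$ is a family of closed domains $K_t\subseteq U$ whose boundaries $M_t$ are smooth, properly embedded in $U$, and move by $\D_tx=-H\nu$. Here $\nu$ is the outward unit normal, $A=d\nu$ has eigenvalues $\lambda_1\leq\dots\leq\lambda_n$, and $H$ is their sum. With $\Box=\D_t-\Delta$ we have the standard equations \cite{Eck04}
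\begin{gather*}
\Box x=0,\qquad \Box|x|^2=-2n,\qquad \D_t\nu=\nabla H,\qquad \D_tA=\nabla^2H+HA^2,\\
\Box\nu=|A|^2\nu,\qquad \Box H=|A|^2H,\qquad \Box A=|A|^2A.
\end{gather*}
For a positive function $f$ we have $\Box\log f=f^{-1}\Box f+|\nabla\log f|^2$.

\subsection{Andrews condition and $\al$-Andrews flows}
The following definitions are those of \cite{HK}. A smooth flow in $U$ is \emph{$\al$-Andrews} if $H\geq0$ and, at each boundary point, the two tangent open balls of radius $\al/H$ lie (within $U$) inside and outside $K_t$, respectively. If $H=0$ these balls are halfspaces.

For a closed set $K$ and $p\in\D K$, the \emph{viscosity mean curvature} $H(p)$ is the infimum of $H_{\D X}(p)$ over compact smooth domains $X\subseteq K$ with $p\in\D X$. A level set flow is $\al$-Andrews if its time slices satisfy the above conditions with this notion of $H$.

\begin{definition}\label{def-flows}
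The \emph{$\al$-Andrews flows} form the smallest class which contains the smooth $\al$-Andrews flows and the compact $\al$-Andrews level set flows with smooth initial condition, and which is stable under restriction in space and time, parabolic rescaling, and Hausdorff limits.
\end{definition}

Decreasing $\al$ enlarges the class, so in all estimates we assume $\al\leq1$.

\subsection{The key local estimates}

\begin{theorem}[Curvature estimate]\label{thm-curv}
Given $\al>0$, there are $\rho>0$ and $C_0,C_1,\ldots<\infty$ such that the following holds. Let $\K$ be an $\al$-Andrews flow in $P(p,t,r)$, with $p\in\D K_t$ and $H(p,t)\leq r^{-1}$. Then $\K$ is smooth in $P(p,t,\rho r)$, and there
\[
|\nabla^\ell A|\leq C_\ell\, r^{-\ell-1}\qquad(\ell=0,1,2,\ldots).
\]
\end{theorem}

The proof gives $\rho=c(N)\al^4$ and $C_0=C(N)\al^{-5}$.

\begin{theorem}[Convexity estimate]\label{thm-convex}
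Given $\eps,\al>0$, there is $\eta<\infty$ such that every $\al$-Andrews flow in $P(p,t,\eta r)$ with $p\in\D K_t$ and $H(p,t)\leq r^{-1}$ satisfies $\lambda_1(p,t)\geq-\eps r^{-1}$.
\end{theorem}

\subsection{Global theory}

\begin{theorem}[Global convergence]\label{thm-global}
Let $\K^j$ be $\al$-Andrews flows with boundary points $(p_j,t_j)$, and let $r_j>0$ satisfy $H(p_j,t_j)\leq r_j^{-1}$. Assume that $\K^j$ is defined in $P(p_j,t_j,\eta_jr_j)$, where $\eta_j\to\infty$. Move $(p_j,t_j)$ to the origin and rescale parabolically by $r_j^{-1}$. Then a subsequence of the resulting flows converges in $C^\infty_{\mathrm{loc}}$ on $\R^N\times(-\infty,0]$ to an $\al$-Andrews flow with convex time slices.
\end{theorem}

\begin{corollary}[Ancient flows]\label{cor-ancient}
An $\al$-Andrews flow on $\R^N\times(-\infty,T_0)$ is smooth and convex at all times before its extinction time $T=\sup\{t: K_t\neq\emptyset\}$.
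\end{corollary}

The remaining results of \cite{HK} (the classification of selfsimilar limits, the cylindrical estimate and partial regularity) are derived there from these theorems together with Huisken's work. We have nothing to add to those derivations.

\subsection{Outline of proofs}

\subsubsection*{Interior estimate}
Let $\kappa$ be the reciprocal of the largest radius for which both tangent balls miss the hypersurface. Brendle's inequality says $\Box\log\kappa\leq|A|^2$, with no gradient term. The function $F=\ip{\nu}{e}+\sigma H-c$ satisfies $\Box\log F\geq|A|^2+c|A|^2/F$. The surplus gives an interior bound $\kappa\leq CF$ with $C$ independent of $\sigma$. For small $\sigma$ the term $\sigma H$ can then be absorbed.

\subsubsection*{Curvature estimate}
Near a point with small $H$ the flow lies in a thin slab. If the normal is tilted somewhere, the exterior ball there must be small, so $H$ is large. This is the hypothesis of the interior estimate.

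\subsubsection*{Convexity estimate and global convergence}
We estimate the radius of the exterior ball instead of $\lambda_1$. In an extremal limit the gradient term forces $\nabla H=0$, and the first derivative test then gives a contradiction. Unlike $\lambda_1$, the exterior ball sees distant points. Comparing it with one fixed interior ball verifies the hypothesis of the interior estimate at any bounded distance.

\subsection{Organization of the paper}
Sections \ref{sec-local} and \ref{sec-global} treat smooth flows. Section \ref{sec-approx} passes to general $\al$-Andrews flows. Appendix \ref{app} contains a proof of Brendle's inequality in the form we use.

\section{The interior estimate and consequences}\label{sec-local}

In this section and the next, all flows are smooth and $U$ is convex.

\subsection{Ball curvatures}
For $x\in M_t$ put
\[
k_\pm(x,t)=\sup_{y\in M_t\setminus\{x\}}\frac{\pm2\ip{y-x}{\nu(x,t)}}{|y-x|^2},\qquad \kappa=\max\{k_+,k_-\}.
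\]
The quotient is at most $2/|y-x|$, and it tends to $\mp A(v,v)$ as $y\to x$ in the unit direction $v$. Hence $k_+\geq-\lambda_1$ and $|\lambda_i|\leq\kappa$, and the functions $\max\{k_\pm,2/\dist(x,\D U)\}$ are continuous. This continuity ensures that the maxima considered below are attained.

A tangent open ball which misses $M_t$ lies, within $U$, on one side of $M_t$. So the $\al$-Andrews condition is equivalent to $\kappa\leq H/\al$. For the same reason,
\begin{equation}\label{eq-ext}
\ip{y-x}{\nu(x,t)}\leq\tfrac b2|y-x|^2\qquad\text{for all }y\in K_t\text{ and }b\geq\max\{k_+(x,t),0\}.
\end{equation}
In an $\al$-Andrews flow we can always take $b=H(x,t)/\al$.

\begin{lemma}[Brendle's inequality]\label{lem-brendle}
Let $\psi$ be a smooth function on the flow in a backward neighborhood of $(x_0,t_0)$. Suppose that $\psi\geq k_\pm$ there, with equality at $(x_0,t_0)$, and that $\psi(x_0,t_0)>2/\dist(x_0,\D U)$. If $b>0$ and $\psi\pm\lambda_i\leq b$ at $(x_0,t_0)$ for all $i$, then at this point
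\[
\Box\psi\leq|A|^2\psi-\tfrac2b|\nabla\psi|^2.
\]
\end{lemma}

See Appendix \ref{app} for the proof. If $\psi$ touches $\kappa$ from above in this way, we may take $b=2\psi$, and the inequality becomes
\begin{equation}\label{eq-log}
\Box\log\psi\leq|A|^2.
\end{equation}

\begin{remark}[Compactness]\label{rem-compact}
A bound for $|A|$ on a parabolic ball gives bounds for all $|\nabla^\ell A|$ on smaller concentric ones \cite[Prop.~3.22]{Eck04}. A bound for $\kappa$ also keeps different sheets apart. Thus a sequence of smooth $\al$-Andrews flows with $\kappa$ uniformly bounded on a parabolic ball has a subsequence converging to a smooth $\al$-Andrews flow. The convergence is locally smooth and of multiplicity one, up to and including the final time.
\end{remark}

\subsection{The interior estimate}

\begin{theorem}[Interior estimate]\label{thm-interior}
Let $c>0$, $0\leq\sigma\leq\frac{c\al}{16n^2}$, and let $e\in\R^N$ with $|e|\leq1$. If a smooth $\al$-Andrews flow defined in $P(0,0,2)$ satisfies
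\[
\ip{\nu}{e}+\sigma H\geq2c\qquad\text{in }P(0,0,1),
\]
then $\kappa\leq\frac{16n}{c\al}$ in $P(0,0,\frac12)$.
\end{theorem}

\begin{proof}
Put $F=\ip{\nu}{e}+\sigma H-c$ and $\varphi=1-|x|^2+t$. Where $\varphi>0$ we have $F\geq c$, $\Box F=|A|^2(F+c)$, $\Box\varphi=2n+1$ and $|\nabla\varphi|\leq2$. Therefore
\[
\Box\log F\geq|A|^2+\frac{c|A|^2}F,\qquad \Box\log\varphi\leq\frac{2n+5}{\varphi^2}.
\]
Let $m$ be the supremum of $\varphi\kappa/F$ over $\{\varphi>0\}$. We claim that $m\leq\frac{4n}{c\al}$.

We may assume $m>2/c$. Then $m$ is attained at a point where $\kappa>2$, and $\psi=mF/\varphi$ touches $\kappa$ from above at that point. By \eqref{eq-log},
\[
\frac{c|A|^2}F\leq\frac{2n+5}{\varphi^2}.
\]
At the same point $n|A|^2\geq H^2\geq\al^2\kappa^2=\al^2m^2F^2/\varphi^2$. Since $F\geq c$, we get $c^2\al^2m^2\leq n(2n+5)$, which proves the claim.

In $P(0,0,\frac12)$ we have $\varphi\geq\frac12$ and $F\leq1+\sigma n\kappa$. Hence
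\[
\kappa\leq\frac{8n}{c\al}(1+\sigma n\kappa)\leq\frac{8n}{c\al}+\frac\kappa2.\qedhere
\]
\end{proof}

\subsection{Proof of the curvature estimate}
By Remark \ref{rem-compact}, the smooth case of Theorem \ref{thm-curv} follows by scaling from the next statement. The first step of its proof is a quantitative form of the comparison with spheres in \cite[Sec.~2.1]{HK}.

\begin{proposition}\label{prop-curv}
Let $R=10^5n^4\al^{-4}$. If a smooth $\al$-Andrews flow is defined in $P(0,0,R)$, with $0\in M_0$ and $H(0,0)\leq R^{-1}$, then $\kappa\leq64n/\al$ in $P(0,0,\frac12)$.
\end{proposition}

\begin{proof}
Put $e=\nu(0,0)$, $L=\al R/8$ and $\delta=15n^2/(\al L)$, so that $\delta\leq\al^2/(384n^2)$. Fix $t\in(-1,0]$. By the Andrews condition and nestedness, $K_t$ contains the ball
\[
B(-2Le,2L)=\{y:|y|^2+4L\ip ye<0\}.
\]

\noindent\emph{Step 1. For $y\in B(0,2)$: if $\ip ye\leq-\delta$ then $y\in K_t$, and if $y\in K_t$ then $\ip ye\leq\delta$.}

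The first assertion holds because $\delta\geq1/L$. For the second, let $q$ be a point of $M_t$ closest to $-Le$, at distance $d$. Since $0\in M_0$, comparison with shrinking spheres gives $d^2\leq L^2+2n$. Also $q\notin B(-2Le,2L)$. These two facts read
\[
|q|^2+2L\ip qe\leq2n,\qquad |q|^2+4L\ip qe\geq0,
\]
and they imply $|q|^2\leq4n$. At $q$ we have $\nu=(q+Le)/d$ and $H\leq n/d$. For $y\in K_t\cap B(0,2)$, inequality \eqref{eq-ext} therefore gives $\ip{y-q}{q+Le}\leq\frac n{2\al}|y-q|^2$. Thus
\[
L\ip ye\leq\tfrac n{2\al}|y-q|^2+\bigl(|q|^2+L\ip qe\bigr)-\ip yq\leq\tfrac{8n^2}\al+3n+4n\leq L\delta.
\]

\noindent\emph{Step 2. If $x\in M_t\cap B(0,1)$ and $\ip\nu e\leq\frac12$ at $x$, then $H(x,t)\geq\frac\al{4\delta}$.}

The point $y=x+4\delta(\nu-e)$ lies in $B(0,2)$ and has $\ip ye\leq\delta-2\delta$, so $y\in K_t$ by Step 1. Since $|y-x|^2=8\delta\ip{y-x}\nu>0$, the assertion follows from \eqref{eq-ext}.

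By Step 2 and the bound on $\delta$, we have $\ip\nu e+\frac\al{64n^2}H\geq\frac12$ throughout $P(0,0,1)$. Now apply Theorem \ref{thm-interior} with $c=\frac14$.
\end{proof}

\subsection{Proof of the convexity estimate}
Since $\lambda_1\geq-k_+$, the smooth case of Theorem \ref{thm-convex} is contained in the following proposition. We keep from \cite{HK} the device of considering the optimal $\eps$.

\begin{proposition}[Exterior ball estimate]\label{prop-ext}
Given $\eps,\al>0$, there is $\eta<\infty$ such that every smooth $\al$-Andrews flow defined in $P(p,t,\eta r)$, with $p\in M_t$ and $H(p,t)\leq r^{-1}$, satisfies $k_+(p,t)\leq\eps r^{-1}$.
\end{proposition}

\begin{proof}
The assertion is true for $\eps=1/\al$. Let $\eps_0$ be the infimum of all $\eps$ for which it is true, and suppose that $\eps_0>0$. Then there are flows $\K^j$ defined in $P(0,0,j)$ with $0\in M^j_0$, $H_j(0,0)\leq1$ and $k_j(0,0)\to\eps_0$, where $k_j$ denotes $k_+$ for $\K^j$.

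By Proposition \ref{prop-curv}, a subsequence converges smoothly near the origin to a flow with $H(0,0)\geq\al\eps_0$. Parametrize the flows near the origin, with normal velocity, over a fixed cylinder $Q=D\times[-\tau,0]$. Here $D$ is a closed disc, and $Q$ is so small that $H>0$ on $Q$. By the definition of $\eps_0$, applied with $r=1/H_j$,
\begin{equation}\label{eq-sup}
\limsup_{j\to\infty}\ \sup_Q\ k_j/H_j\leq\eps_0.
\end{equation}
In particular $H(0,0)=1$.

\noindent\emph{Step 1. The limit satisfies $\nabla H=0$ on $Q$.}

Suppose not, and put $h=\log H$. Solve $\Box f_0=|\nabla h|^2$ on the limit flow, with $f_0=0$ on the parabolic boundary of $Q$. The strong maximum principle gives $f_0(0,0)>0$. Fix $\gamma>0$ so small that $f=f_0-\gamma(t+\tau)$ is positive at the origin. The compact set $\Omega=\{f\geq f(0,0)\}$ misses the parabolic boundary, so $f$ is smooth near $\Omega$.

Fix a small $a>0$, and let $e^{af}k_j/H_j$ attain its maximum $m_j$ over $Q$ at $X_j$. Compare with the value at the origin and use \eqref{eq-sup}. This shows that a subsequence of $X_j$ converges to some $X\in\Omega$, and that $k_j\geq\frac{\eps_0}2H_j$ at $X_j$ for large $j$, provided $a\max f<\log2$.

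The function $\psi=m_je^{-af}H_j$ touches $k_j$ from above at $X_j$. At that point
\[
\psi+\lambda_i\leq\psi+\frac{H_j}\al\leq\frac{2\psi}\theta,\qquad\text{where }\theta=\frac{2\al\eps_0}{2+\al\eps_0}\in(0,1).
\]
Lemma \ref{lem-brendle} gives $\Box\log\psi\leq|A|^2+(1-\theta)|\nabla\log\psi|^2$ at $X_j$. Letting $j\to\infty$ and using $\Box h=|A|^2+|\nabla h|^2$, we obtain at $X$
\[
|\nabla h|^2-a\Box f\leq(1-\theta)|\nabla h-a\nabla f|^2\leq(1-\theta^2)|\nabla h|^2+\theta^{-1}a^2|\nabla f|^2.
\]
Since $\Box f=|\nabla h|^2-\gamma$, this yields
\[
(\theta^2-a)|\nabla h|^2+a\gamma\leq\theta^{-1}a^2\max_\Omega|\nabla f|^2,
\]
which is false for small $a$.

\noindent\emph{Step 2. The first derivative test.}

By Step 1 we have $\D_t\nu=0$, $\D_tH=|A|^2H$ and $\D_tA=HA^2$ on $Q$. The tensor $S=A+\eps_0H\operatorname{Id}$ is nonnegative on $Q$ by \eqref{eq-sup}, and $\D_tS$ is positive definite. Hence $S$ is positive definite at the origin, that is, $-\lambda_1(0,0)<\eps_0$.

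It follows that for large $j$ the supremum defining $k_j(0,0)$ is attained at a point $y_j\in M^j_0$ which stays away from $0$. Since $|y_j|\leq2/k_j(0,0)$, we may assume $y_j\to y\neq0$. Now $y_j\in K^j_t$ for all $t\leq0$. So by \eqref{eq-ext} and \eqref{eq-sup} the function
\[
Z(x,t)=\tfrac{\eps_0}2H|y-x|^2-\ip{y-x}\nu
\]
is nonnegative on $Q$, and it vanishes at the origin. There $0=\nabla Z=-Sy^\top$, so the tangential part $y^\top$ is zero. Then $Z=0$ gives $y=2\nu/\eps_0$. Consequently, at the origin,
\[
0\geq\D_tZ=\tfrac{\eps_0}2|A|^2|y|^2+\eps_0\ip y\nu-1\geq1,
\]
a contradiction.
\end{proof}

\section{Global convergence and consequences}\label{sec-global}

\subsection{The global curvature estimate}

\begin{proposition}\label{prop-global}
Given $\al>0$ and $\Lambda<\infty$, there is $\eta<\infty$ such that every smooth $\al$-Andrews flow defined in $P(0,0,\eta)$, with $0\in M_0$ and $H(0,0)\leq1$, satisfies
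\[
\kappa\leq256\,n\,\al^{-3}(1+\Lambda)\qquad\text{in }P(0,0,\Lambda).
\]
\end{proposition}

\begin{proof}
Put $z=-\al\nu(0,0)$, so that $B(z,\al)\subseteq K_t$ for all $t\leq0$. Let $(x_0,t_0)\in P(0,0,\Lambda)$ be a boundary point. Put $a=\al/2$, $d=1+\Lambda$ and $e=(x_0-z)/d$, so that $|e|\leq1$.

Let $\eps>0$ be small. If $\eta$ is large, Proposition \ref{prop-ext} with $r=(1+H)^{-1}$ gives $k_+\leq\eps(1+H)$ at every boundary point $(x,t)\in P(x_0,t_0,a)$. The point $y=z+(x-x_0)+a\nu(x,t)$ lies in $B(z,\al)$. Since $y-x=a\nu-d\,e$, inequality \eqref{eq-ext} gives
\[
a-d\ip\nu e\leq2d^2\eps(1+H).
\]
For $\eps\leq a/(4d^2)$ this implies
\[
\ip\nu e+2d\eps H\geq\frac a{2d}\qquad\text{in }P(x_0,t_0,a).
\]
Rescale by $1/a$ about $(x_0,t_0)$. Theorem \ref{thm-interior} applies with $c=a/(4d)$ and $\sigma=2d\eps/a$, once $\eps=\eps(\al,\Lambda)$ is small enough. It gives $a\kappa(x_0,t_0)\leq128\,n\,d/\al^2$.
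\end{proof}

\begin{remark}
For smooth ancient $\al$-Andrews flows in $\R^N$ with $H>0$, the proposition gives
\[
H(y,t)\leq C(N)\al^{-3}H(x,t)\bigl(1+H(x,t)|x-y|\bigr).
\]
Zhu \cite{Zhu} proved such a bound with the last factor squared. The exponent one is optimal, as one sees by taking $y$ to be the tip of the bowl soliton and letting $x\to\infty$.
\end{remark}

\subsection{Proof of the global convergence theorem}

\begin{proof}[Proof of Theorem \ref{thm-global} (smooth case)]
By Proposition \ref{prop-global} and Remark \ref{rem-compact}, a subsequence of the rescaled flows converges smoothly to a smooth $\al$-Andrews flow on $\R^N\times(-\infty,0]$. Proposition \ref{prop-ext} applies to this limit for every $\eps>0$, so $k_+\leq0$ everywhere. By \eqref{eq-ext}, $K_t$ lies in the halfspace $\{y:\ip{y-x}{\nu(x,t)}\leq0\}$ for each $x\in M_t$.

If $z\notin K_t$, a segment from an interior point of $K_t$ to $z$ meets $M_t$ at some $x$, and the halfspace at $x$ excludes $z$. Thus $K_t$ is an intersection of halfspaces.
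\end{proof}

\section{Approximation by smooth flows and consequences}\label{sec-approx}

This section follows the strategy of \cite[Sec.~4]{HK} and \cite{Whi15}. We include the proofs so that nothing is borrowed from \cite{HK}.

\subsection{Background on elliptic regularization}

\begin{theorem}[{\cite[Sec.~7]{ES91}, \cite[proof of Thm.~3]{Whi15}}]\label{thm-ellreg}
Let $K_0\subset\R^N$ be a compact smooth domain with $H>0$, whose classical flow exists on $[0,\tau_0)$. Its level set flow has the form $K_t=\{u\geq t\}$ for a continuous function $u$ on $K_0$. For each $\mu>0$ there is a smooth function $f_\mu:K_0\to[0,\infty)$, vanishing on $\D K_0$, such that the graphs of $f_\mu-\mu t$ move by mean curvature. As $\mu\to\infty$, the functions $f_\mu/\mu$ converge to $u$ uniformly on $K_0$, and smoothly on compact subsets of $\{0<u<\tau_0\}$.
\end{theorem}

\subsection{Smooth approximators}

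\begin{proposition}\label{prop-approx}
Every $\al$-Andrews flow $\K$ in $U\times I$ is closed and nested. Moreover, on $(U\times\R)\times\Int I$, the flow $\{K_t\times\R\}$ is a Hausdorff limit of smooth $\frac\al2$-Andrews flows in $\R^{N+1}$ whose domains eventually contain any given compact subset.
\end{proposition}

\begin{proof}
These properties hold for smooth $\al$-Andrews flows. They survive restriction and rescaling, and also Hausdorff limits, by a diagonal argument. It remains to treat a compact $\al$-Andrews level set flow with smooth initial condition. Its initial mean curvature is positive, so Theorem \ref{thm-ellreg} applies, and $\K=\{t\leq u\}$ is closed and nested.

Fix $\tau\in(0,\tau_0)$, and let $s$ be the last coordinate of $\R^{N+1}$. Let $G$ be the graph of $f_\mu$, oriented upwards, and put $\Sigma=G\cap\{s\geq\mu\tau\}$. On $G$ we have $H=\mu\ip\nu{e_{N+1}}>0$. Define $\kappa$ on $\Sigma$ by letting $y$ range over all of $G$. We claim that $\kappa\leq2H/\al$ on $\Sigma$ for large $\mu$.

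The hypersurfaces $G-\mu\tau e_{N+1}$ converge smoothly on compact sets to $M_\tau\times\R$, which is $\al$-Andrews. So on $\D\Sigma$ we have $H\geq h_0$ for some $h_0>0$ independent of $\mu$, and $\kappa\leq(\al^{-1}+o(1))H$. Since the flow is a translation, an interior extremum on $\Sigma$ is also one in spacetime. Thus $\Box H>0$ implies $H\geq h_0$ on all of $\Sigma$.

Suppose that $m=\sup_\Sigma\kappa/(H-h_0/4)$ exceeds $2/\al$. On $\D\Sigma$ this ratio is at most $\frac4{3\al}+o(1)$, so $m$ is attained at an interior point. There $\kappa>h_0/\al$, while $\D G$ is at distance at least $\mu\tau$. For large $\mu$, Lemma \ref{lem-brendle} therefore applies to $\psi=m(H-h_0/4)$ in a ball of radius $\mu\tau/2$. But $\Box\psi=m|A|^2H>|A|^2\psi$, a contradiction. This proves the claim.

Hence the domains $\{(x,s):x\in K_0,\ s\leq f_\mu(x)-\mu t\}$ form a smooth $\frac\al2$-Andrews flow in the halfspace $\{s>-\mu\tau\}$ for $t>2\tau$. Let $\tau\to0$, and let $\mu\to\infty$ sufficiently fast. Since $f_\mu/\mu\to u$ uniformly, these flows converge to $\{K_t\times\R\}$.
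\end{proof}

\subsection{Approximation of the base point}
We need a version of the speed limit lemma of \cite{HK}.

\begin{lemma}\label{lem-speed}
Consider a smooth flow with $H\geq0$ in $U\times[t_0,t_1]$. Let $y\in K_{t_1}$, $x\notin K_{t_0}$ and $d=|x-y|$, and suppose $\bar B(y,d)\subset U$. Then some boundary point $(q,t)$ satisfies $|q-y|\leq d$ and $H(q,t)\leq d/(t_1-t_0)$.
\end{lemma}

\begin{proof}
By nestedness $\dist(y,M_t)<d$ for all $t$. Put $\gamma=d/(t_1-t_0)$. The function $\dist(y,M_t)+\gamma t$ is smaller at $t_0$ than at $t_1$, so it attains its minimum at some $t<t_1$. Let $q\in M_t$ be closest to $y$. If $q=y$, then $H(q,t)=0$, because $y\in K_{t_1}$. Otherwise $q$ approaches $y$ with speed $H(q,t)$, and minimality gives $H(q,t)\leq\gamma$.
\end{proof}

\begin{lemma}\label{lem-base}
Let $\K$ be an $\al$-Andrews flow in $P(0,0,R)$ with $0\in\D K_0$ and $H(0,0)\leq1$. Then there are smooth $\frac\al2$-Andrews flows in the parabolic ball $P(0,0,R/2)$ of $\R^{N+1}\times\R$ which converge in the Hausdorff sense to $\{K_t\times\R\}$ for $t<0$, and for which the origin is a boundary point with $H\leq2$.
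\end{lemma}

\begin{proof}
Write $\tilde K_t=K_t\times\R$, and let $\K^j$ be given by Proposition \ref{prop-approx}.

\noindent\emph{Step 1. For fixed $t<0$, each compact subset of $\Int\tilde K_0$ lies in $K^j_t$ for large $j$.}

If not, then along a subsequence there are $x_j\notin K^j_t$ with $x_j\to x\in\Int\tilde K_0$. Fix $t'\in(t,0)$. By convergence and nestedness, every point of $\tilde K_0$ is a limit of points of $K^j_{t'}$. Applying this to $x$ and using Lemma \ref{lem-speed}, we find boundary points $(q_j,t_j)$ with $q_j\to x$, $t_j\leq t'$ and $H(q_j,t_j)\to0$. Let $\nu$ be a subsequential limit of their normals. Since $K^j_{t'}\subseteq K^j_{t_j}$, inequality \eqref{eq-ext} gives $\ip{y-x}\nu\leq0$ for all $y\in\tilde K_0$ near $x$. This is impossible at an interior point.

\noindent\emph{Step 2. Choice of base points.}

Choose a compact smooth domain $X\subseteq K_0$ with $0\in\D X$ and $H_{\D X}(0)<2$. Let $\phi$ be the signed distance to $\D X\times\R$, negative inside, plus $|x|^4$. Fix a small closed ball $\bar B\subset\R^{N+1}$ about $0$ on which $\phi$ is smooth with $D\phi\neq0$. Every point of $\bar B\setminus\{0\}$ with $\phi\leq0$ lies in $\Int\tilde K_0$.

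Take $z_j\notin\tilde K_0$ with $z_j\to0$. Since $\K$ is closed, there are times $t_j\uparrow0$ with $z_j\notin\tilde K_{t_j}$. By Step 1 we can pass to a subsequence of the flows such that
\begin{enumerate}
\item $\K^j$ is defined in $P(0,t_j,3R/4)$ and $z_j\notin K^j_{t_j}$;
\item each compact subset of $\Int\tilde K_0$ lies in $\Int K^j_{t_j}$ for large $j$.
\end{enumerate}
Let $p_j$ minimize $\phi$ on $\bar B\setminus\Int K^j_{t_j}$. By (1), $\phi(p_j)\leq\phi(z_j)\to0$. By (2), it follows that $p_j\to0$. As $D\phi\neq0$, the point $p_j$ lies on $M^j_{t_j}$, and the domain $\{\phi\leq\phi(p_j)\}$ touches there from the inside. Hence $\limsup H(p_j,t_j)\leq H_{\D X}(0)<2$. Translating $(p_j,t_j)$ to the origin gives the required flows.
\end{proof}

\subsection{Proofs in the general case}

\begin{proof}[Proof of Theorems \ref{thm-curv}, \ref{thm-convex} and \ref{thm-global}]
Normalize $(p,t,r)=(0,0,1)$ and take the flows of Lemma \ref{lem-base}. Apply Proposition \ref{prop-curv} to them, after scaling, with $(n+1,\frac\al2)$ in place of $(n,\al)$. By Remark \ref{rem-compact}, a subsequence converges smoothly on a parabolic ball of definite size, with uniform bounds for all $|\nabla^\ell A|$. The limit equals $\{K_t\times\R\}$ for $t<0$. It does so for $t=0$ as well, because $K_0=\bigcap_{t<0}K_t$ for any closed nested flow. This proves Theorem \ref{thm-curv}. Proposition \ref{prop-ext} bounds $\lambda_1(0,0)$ from below on the approximators, and the bound passes to the smooth limit. This proves Theorem \ref{thm-convex}.

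In the same way, Proposition \ref{prop-global} shows that $\K$ is a smooth $\frac\al2$-Andrews flow in $P(0,0,\Lambda)$, provided it is defined in $P(0,0,\eta(\al,\Lambda))$. So the rescaled flows in Theorem \ref{thm-global} are smooth $\frac\al2$-Andrews flows in $P(0,0,\Lambda_j)$ for some $\Lambda_j\to\infty$, and the smooth case applies. The limit is an $\al$-Andrews flow by Definition \ref{def-flows}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-ancient}]
We may assume that $K_t\neq\R^N$ for $t$ close to $T$. Fix such a $t<T$, and let $t<t'<t''<T$. Choose $x\notin K_t\times\R$ and $y\in K_{t''}\times\R$. For large $j$, the flows of Proposition \ref{prop-approx} satisfy $x\notin K^j_t$, and there are $y_j\in K^j_{t'}$ with $y_j\to y$. Lemma \ref{lem-speed} gives boundary points at times in $[t,t']$ with bounded position and bounded mean curvature. By the smooth case of Theorem \ref{thm-global}, the limit is smooth and convex before time $t$. Now let $t\uparrow T$.
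\end{proof}

\appendix

\section{Brendle's inequality}\label{app}

Case 1 below is the computation of \cite[Sec.~2]{Bre15}. Case 2 is the usual argument for an extreme eigenvalue. See also \cite[Ch.~12]{ACGL}.

\begin{proof}[Proof of Lemma \ref{lem-brendle}]
The argument does not use the sign of $H$, so after reversing $\nu$ if necessary we may consider $k_+$. Put $w=y-x$ and
\[
S=\psi\operatorname{Id}+A,\qquad Z(x,y,t)=\tfrac12\psi(x,t)|w|^2-\ip w{\nu(x,t)}.
\]
Both are nonnegative for $(x,t)$ in a backward neighborhood of $(x_0,t_0)$ and $y\in M_t$. At $(x_0,t_0)$ we have $S\leq b\operatorname{Id}$. Since $\psi>2/\dist(x_0,\D U)$ there, one of the following two cases occurs.

\noindent\emph{Case 1. $Z(x_0,y,t_0)=0$ for some $y\neq x_0$.}

The vanishing of the derivative of $Z$ in $x$ gives
\begin{equation}\label{eq-grad}
\nabla\psi=2Sw^\top/|w|^2.
\end{equation}
The vanishing of the derivative in $y$ says that $\nu-\psi w$ is normal at $y$. As $Z=0$, this vector is the reflection of $\nu$ in $w^\perp$. So if $e_i$ is an orthonormal tangent frame at $x_0$, then $e_i+\delta_i$ is one at $y$, where $\delta_i=-2\ip w{e_i}w/|w|^2$.

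Let $\mathcal L=\D_t-\sum_iD_i^2$, where $D_i$ differentiates along the pair of geodesics with initial velocities $(e_i,e_i+\delta_i)$. Then $\mathcal Lw=0$ and $D_iw=\delta_i$. Hence
\begin{align*}
\mathcal LZ&=\tfrac12|w|^2\,\Box\psi-\psi\sum_i|\delta_i|^2-2\sum_i\nabla_i\psi\,\ip w{\delta_i}-|A|^2\ip w\nu+2\sum_i\ip{\delta_i}{Ae_i}\\
&=\tfrac12|w|^2\bigl(\Box\psi-|A|^2\psi\bigr)+4\ip{\nabla\psi}{w^\top}-4\,\frac{S(w^\top,w^\top)}{|w|^2}.
\end{align*}
At the minimum $\mathcal LZ\leq0$. Using \eqref{eq-grad} and $S^2\leq bS$, we obtain
\[
\Box\psi-|A|^2\psi\leq-\frac{8S(w^\top,w^\top)}{|w|^4}\leq-\frac2b|\nabla\psi|^2.
\]

\noindent\emph{Case 2. $Sv=0$ at $(x_0,t_0)$ for some unit vector $v$.}

Along the geodesic $y(s)$ from $x_0$ in the direction $v$ we have $Z=\frac{s^3}6\nabla_vA(v,v)+O(s^4)$, so $\nabla_vA(v,v)=0$. Since $S\geq0$, also $(\nabla_\xi S)(v,v)=0$ for every $\xi$. By the Codazzi equations this means $\nabla_\xi\psi=-\nabla_vA(v,\xi)$. In particular $\nabla_v\psi=0$, and thus $(\nabla_vS)v=-\nabla\psi$.

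Put $W=\nabla\psi/b$, and extend $v$ to a vector field $V$ with $\nabla_\xi V=\ip\xi vW$ at $(x_0,t_0)$. The function $S(V,V)$ has a zero minimum at this point. All terms in $\Box(S(V,V))$ which involve $\Delta V$, $\D_tV$ or the time derivative of the metric contain the factor $Sv=0$. Therefore
\begin{align*}
0\geq\Box\bigl(S(V,V)\bigr)&=(\Box S)(v,v)-4(\nabla_vS)(v,W)-2S(W,W)\\
&\geq\Box\psi-|A|^2\psi+\tfrac4b|\nabla\psi|^2-\tfrac2b|\nabla\psi|^2.\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{ACGL20}

\bibitem[ACGL20]{ACGL} B.~Andrews, B.~Chow, C.~Guenther, and M.~Langford. \emph{Extrinsic geometric flows}. Grad. Stud. Math. 206, Amer. Math. Soc., 2020.

\bibitem[ALM13]{ALM13} B.~Andrews, M.~Langford, and J.~McCoy. Non-collapsing in fully non-linear curvature flows. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 30:23--32, 2013.

\bibitem[And12]{And12} B.~Andrews. Noncollapsing in mean-convex mean curvature flow. \emph{Geom. Topol.}, 16:1413--1418, 2012.

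\bibitem[BH16]{BH16} S.~Brendle and G.~Huisken. Mean curvature flow with surgery of mean convex surfaces in $\R^3$. \emph{Invent. Math.}, 203:615--654, 2016.

\bibitem[BLL21]{BLL} T.~Bourni, M.~Langford, and S.~Lynch. Collapsing and noncollapsing in convex ancient mean curvature flow. arXiv:2106.06339.

\bibitem[BN21]{BN} S.~Brendle and K.~Naff. A local noncollapsing estimate for mean curvature flow. arXiv:2103.15641.

\bibitem[Bre15]{Bre15} S.~Brendle. A sharp bound for the inscribed radius under mean curvature flow. \emph{Invent. Math.}, 202:217--237, 2015.

\bibitem[Che26]{Che26} L.~Cheng. Local convexity and planarity estimates for mean curvature flow. arXiv:2610.21903.

\bibitem[Eck04]{Eck04} K.~Ecker. \emph{Regularity theory for mean curvature flow}. Birkh\"auser, 2004.

\bibitem[EH91]{EH91} K.~Ecker and G.~Huisken. Interior estimates for hypersurfaces moving by mean curvature. \emph{Invent. Math.}, 105:547--569, 1991.

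\bibitem[ES91]{ES91} L.~Evans and J.~Spruck. Motion of level sets by mean curvature. I. \emph{J. Differential Geom.}, 33:635--681, 1991.

\bibitem[Has21]{Has} R.~Haslhofer. Lectures on mean curvature flow of surfaces. arXiv:2105.10485.

\bibitem[HK13a]{HK} R.~Haslhofer and B.~Kleiner. Mean curvature flow of mean convex hypersurfaces. arXiv:1304.0926; \emph{Comm. Pure Appl. Math.}, 70:511--546, 2017. Numbering refers to the arXiv version.

\bibitem[HK13b]{HK15} R.~Haslhofer and B.~Kleiner. On Brendle's estimate for the inscribed radius under mean curvature flow. arXiv:1309.3231.

\bibitem[HS99]{HS99} G.~Huisken and C.~Sinestrari. Convexity estimates for mean curvature flow and singularities of mean convex surfaces. \emph{Acta Math.}, 183:45--70, 1999.

\bibitem[Lan15]{Lan15} M.~Langford. The optimal interior ball estimate for a $k$-convex mean curvature flow. \emph{Proc. Amer. Math. Soc.}, 143:5395--5398, 2015.

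\bibitem[Lan23]{Lan23} M.~Langford. Local convexity estimates for mean curvature flow. \emph{J. Reine Angew. Math.}, 2023.

\bibitem[Lin20]{Lin} L.~Lin. Mean curvature flow of star-shaped hypersurfaces. \emph{Comm. Anal. Geom.}, 28, 2020.

\bibitem[Smo98]{Smo98} K.~Smoczyk. Starshaped hypersurfaces and the mean curvature flow. \emph{Manuscripta Math.}, 95:225--236, 1998.

\bibitem[Whi00]{Whi00} B.~White. The size of the singular set in mean curvature flow of mean-convex sets. \emph{J. Amer. Math. Soc.}, 13:665--695, 2000.

\bibitem[Whi03]{Whi03} B.~White. The nature of singularities in mean curvature flow of mean-convex sets. \emph{J. Amer. Math. Soc.}, 16:123--138, 2003.

\bibitem[Whi05]{Whi05} B.~White. A local regularity theorem for mean curvature flow. \emph{Ann. of Math.}, 161:1487--1519, 2005.

\bibitem[Whi15]{Whi15} B.~White. Subsequent singularities in mean-convex mean curvature flow. \emph{Calc. Var. Partial Differential Equations}, 54:1457--1468, 2015; arXiv:1103.1469.

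\bibitem[Zhu21]{Zhu} J.~Zhu. Quantitative long range curvature estimate for mean curvature flow. arXiv:2108.11852.

\end{thebibliography}

\end{document}
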